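\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\run}{\mathrm{run}}

\title[Gray codes for an arbitrary pattern]{Gray codes and generating algorithms for permutations avoiding an arbitrary pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Can the permutations avoiding a given pattern always be listed so that successive ones differ in a bounded number of places? We show that they cannot: for a certain pattern $\tau$ and all large $n$, some member of $\s_n(\tau)$ differs from every other member in $\Omega(n^{1/3})$ places. On the other hand, such Gray codes exist for all decomposable patterns, all simple patterns and all patterns of length at most six, and distance 6 suffices for at least a fraction $80/81-o(1)$ of all patterns. Efficient generation has no exceptions. For every pattern $\tau$ we generate $\s_n(\tau)$ in constant amortized time in an array, and with constant delay in a linked list.
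\end{abstract}

\maketitle

\section{Introduction}

Dukes, Flanagan, Mansour and Vajnovszki \cite{DFMV} found Gray codes of distance 4 or 5 for the permutations avoiding a pattern of length three, for the Schr\"oder permutations, and for the permutations avoiding a \emph{regular} set of patterns. Baril \cite{Baril} lowered the distance to 3 for several of these classes. Do, Tran and Vajnovszki \cite{DTV} extended the constant amortized time algorithm of \cite{DFMV} to colored regular sets. All of this work relies on an explicit recursive description of the class, which is not known for most patterns.

The methods available for general patterns give weaker guarantees. Hartung, Hoang, M\"utze and Williams \cite{HHMW} list $\s_n(\tau)$ by jumps whenever the largest entry of $\tau$ is at neither end, but a jump may alter a linear number of places. Kuszmaul's algorithm \cite{Kus} handles every pattern, but its time bound assumes that a whole permutation fits into a constant number of machine words. Bodirsky and Elsheikh \cite{BE} obtain polynomial delay for many finite sets of patterns, including single patterns. See \cite{Mut} for a survey of Gray codes.

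Two questions thus remain for an arbitrary pattern $\tau$. Does $\s_n(\tau)$ have a Gray code whose distance is independent of $n$? Can it be generated in constant time per permutation? We show that the answer to the first is usually yes but sometimes no, and that the answer to the second is always yes.

In Section 2 we give Gray codes for most patterns, and for every set of simple patterns (Theorem \ref{gray}). In Section 3 we construct a pattern with no Gray code of bounded distance (Theorem \ref{nogray}). In Section 4 we give two generating algorithms that apply to every pattern (Theorems \ref{cat} and \ref{loopless}). We do not classify the patterns left over by Section 2, and the pattern of Section 3 is very long.

Sections 2 and 4 use the Marcus--Tardos theorem \cite{MT}, the tree traversal of Sekanina \cite{Sek} and the output queue of Uno \cite{Uno}. In Section 3 we forbid a region by surrounding it with an incomplete copy of the pattern. This device comes from the saturation problem for matrices \cite{Ber,FK}. The new difficulty is that the incomplete copies must themselves be held in place.

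We write $\s_n(T)$ for the set of permutations of length $n$ that avoid every pattern in $T$. The \emph{distance} between two permutations is the number of places in which they differ. A \emph{Gray code of distance $d$} lists each member of a set once, with successive members at distance at most $d$. It is \emph{circular} if this also holds for the last and first members.

We identify a permutation with its diagram, and with any order-isomorphic set of points in the plane. The \emph{$x$-range} and \emph{$y$-range} of a set of points are the projections of its bounding box. The set is an \emph{interval} if no other point has a coordinate in the corresponding range. A \emph{bond} is an interval of size two. A permutation of length at least four is \emph{simple} if its only intervals are the single points and the whole. The inflation $\rho[\alpha_1,\ldots,\alpha_m]$ replaces the $i$-th entry of $\rho$ by an interval of shape $\alpha_i$. We put $\alpha\oplus\beta=12[\alpha,\beta]$ and $\alpha\ominus\beta=21[\alpha,\beta]$, and call such permutations \emph{decomposable}. Those built from single points by these two operations are \emph{separable}. Finally, $I_m=12\ldots m$, and $\tau$ is always a pattern of length $k\geq3$.

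\section{Gray codes for most patterns}

Call a set of permutations \emph{$d$-connected} if any two of its members are joined, within the set, by steps of distance at most $d$. The following lemma is well known \cite{Sek,Uno}.

\begin{lemma}\label{tour}
Search a rooted tree depth first. List each node of even depth on its first visit and each node of odd depth on its last visit. Then at most three edges are traversed between cyclically successive nodes of the list. Hence a $d$-connected set has a circular Gray code of distance $3d$.
\end{lemma}

\begin{proof}
Every second step arrives at even depth. If it goes down, its final node is listed. If it goes up, its initial node is listed. For the last assertion, use a spanning tree.
\end{proof}

Reverse, complement and inverse preserve distances, so we may apply them to $\tau$ freely.

\subsection{The end of the pattern}

Call $\tau$ \emph{pinned} if $\tau_k$ lies between $\tau_{k-2}$ and $\tau_{k-1}$ in value and $\tau_{k-1}\notin\{1,k\}$.

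\begin{lemma}\label{sort}
If $\tau_{k-1}<\tau_k$, then sorting a suffix of $\pi\in\s_n(\tau)$ into decreasing order gives a member of $\s_n(\tau)$.
\end{lemma}

\begin{proof}
An occurrence of $\tau$ uses at most one entry of the sorted suffix, and so is also an occurrence in $\pi$.
\end{proof}

\begin{lemma}\label{ends}
If $\tau$ is not pinned, then $\s_n(\tau)$ is $2$-connected.
\end{lemma}

\begin{proof}
We may assume $\tau_{k-1}<\tau_k$, so that $\tau_{k-2}<\tau_k$ or $\tau_{k-1}=1$. If $\pi\in\s_n(\tau)$ is not decreasing, write
$$\pi=P\,x\,d_1\ldots d_r\,S,$$
where $r\geq1$ and $d_1\ldots d_r\,x\,S$ is decreasing. It suffices to join $\pi$ to $P\,d_1\ldots d_r\,x\,S$, which has a longer decreasing suffix. After any rearrangement of the entries following $P$, an occurrence of $\tau$ must use at least two of them.

(i) Suppose $\tau_{k-2}<\tau_k$. Move $x$ to the right one place at a time. An occurrence of $\tau$ would end with $x\,d_j$ for some $j$. Its previous entry is smaller than $d_j$, so it lies in $P$. This occurrence would be present in $\pi$.

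(ii) Suppose $\tau_{k-1}=1$. Pass by transpositions through
$$P\,d_i\,d_1\ldots d_{i-1}d_{i+1}\ldots d_r\,x\,S,\qquad i=r,r-1,\ldots,1.$$
An occurrence of $\tau$ would consist of entries of $P$ followed by $d_id_j$, with $d_i$ its least entry. Replacing $d_i$ by $x$ would give an occurrence in $\pi$.
\end{proof}

\subsection{Decomposable patterns}

The next proof joins halves of two occurrences, as Fulek and Keszegh \cite{FK} do for decomposable matrices.

\begin{lemma}\label{sums}
If $\tau$ is decomposable, then $\s_n(\tau)$ is $2$-connected.
\end{lemma}

\begin{proof}
We may assume $\tau=\alpha\oplus\beta$. Then $1\ominus\sigma$ avoids $\tau$ exactly when $\sigma$ does. By induction it suffices to join each $\pi\in\s_n(\tau)$ to a permutation that begins with $n$.

Call a location \emph{neutral} if there is no $\alpha$ to its southwest and no $\beta$ to its northeast. Some point of $\pi$ is neutral. Indeed, if $\pi$ avoids $\beta$, take the first point. Otherwise choose an occurrence of $\beta$ whose least value $h$ is as large as possible, and take the leftmost point of value at least $h$. There is no $\beta$ to its northeast, and an $\alpha$ to its southwest would complete the chosen $\beta$ to $\tau$.

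Delete this point to obtain $\sigma\in\s_{n-1}(\tau)$. Let \emph{cell} $(i,j)$ be the location with $i$ points of $\sigma$ to its left and $j$ below it. Inserting a point in a neutral cell creates no $\tau$, and moving it to a neighboring cell is a transposition. We show that it can reach cell $(0,n-1)$ through neutral cells.

Let $(i,j)\neq(0,n-1)$ be neutral. If $i=0$ we can step up, and if $j=n-1$ we can step left. Otherwise, if $\sigma_i=j+1$, then $(i-1,j+1)$ is neutral and gives the same permutation. In the remaining case suppose that neither $(i-1,j)$ nor $(i,j+1)$ is neutral. Then a $\beta$ northeast of $(i-1,j)$ uses position $i$, so $\sigma_i>j+1$. Likewise an $\alpha$ southwest of $(i,j+1)$ uses the value $j+1$, which therefore lies left of position $i$. So this $\alpha$ is southwest of this $\beta$, a contradiction.
\end{proof}

\subsection{Patterns without bonds}

Marcus and Tardos \cite{MT} proved that for each $\tau$ there is an integer $c$ such that an $m\times m$ zero-one matrix avoiding the permutation matrix of $\tau$ has at most $cm$ ones. Following Guillemot and Marx \cite{GM}, we use this to find nearby points and merge them.

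\begin{lemma}\label{close}
There is a $K=K(\tau)$ such that, for $n\geq2$ and $\pi\in\s_n(\tau)$, at least $n/2$ points of $\pi$ differ from some other point by less than $K$ in both position and value.
\end{lemma}

\begin{proof}
Let $K=4c$; we may assume $n\geq K$. Cut the diagram into $K\times K$ boxes. The nonempty boxes form a matrix avoiding $\tau$. So at most $c\lceil n/K\rceil\leq n/2$ points are alone in their box.
\end{proof}

\begin{lemma}\label{bondfree}
Let $T$ be a set of patterns without bonds, let $\tau\in T$ and let $K=K(\tau)$. Then $\s_n(T)$ is $4K$-connected.
\end{lemma}

\begin{proof}
Avoidance of $T$ is preserved when a point is inflated by $12$ or $21$, and hence by any separable permutation.

The separable permutations of length $m$ are $2$-connected. Indeed, by induction every $\alpha\oplus\beta$ is joined to $I_m$, and every $\alpha\ominus\beta$ to the decreasing permutation. Moving $1$ to the right joins $I_m$ to $I_{m-1}\ominus1$.

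Write $\pi\in\s_n(T)$ as $\rho[I_{\ell_1},\ldots,I_{\ell_m}]$ with all $\ell_i\geq1$. We join $\pi$ to $I_n$ by induction on $m$. If $m\geq2$, choose $i\neq j$ with $|i-j|<K$ and $|\rho_i-\rho_j|<K$. Decrease $\ell_i$ by one and increase $\ell_j$ by one. Each block occupies a square of the diagram. At most $2K$ squares change, and each of their sides moves by at most one.

All the old points of a block, except perhaps its first and last, lie in its new square. They lie on a diagonal, so they extend to a filling of that square by a cyclic shift of the identity, which is separable. These fillings give a member of $\s_n(T)$ within distance $4K$ of $\pi$. Now make the blocks increasing again by transpositions. Repeating this until $\ell_i=0$ reduces $m$.
\end{proof}

Lemmas \ref{tour}, \ref{ends}, \ref{sums} and \ref{bondfree} give the following.

\begin{theorem}\label{gray}
If $\tau$ is decomposable, or if one of $\tau$, $\tau^{-1}$ and their reverses is not pinned, then $\s_n(\tau)$ has a circular Gray code of distance $6$. If $T$ is a nonempty set of patterns without bonds, in particular a set of simple patterns, then $\s_n(T)$ has a circular Gray code whose distance depends only on $T$.
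\end{theorem}

\begin{corollary}
Distance $6$ suffices for every pattern of length at most five, and for at least a fraction $80/81-O(1/k)$ of the patterns of length $k$. Every pattern of length six has Gray codes of bounded distance.
\end{corollary}

\begin{proof}
Suppose that $\tau$, $\tau^{-1}$ and their reverses are all pinned. Neither $1$ nor $k$ is among the first two or last two entries of $\tau$, so $k\geq6$. If $k=6$, then $\{\tau_3,\tau_4\}=\{1,6\}$ and, by symmetry, $\{\tau_1,\tau_6\}=\{3,4\}$. The four conditions leave only $351624$ and $426153$, which have no bonds.

For all but a fraction $O(1/k)$ of the patterns, the three leftmost, three rightmost, three highest and three lowest points are twelve different points. Among these patterns the four triples are ordered independently and uniformly. Each has its outermost point between the other two with probability $1/3$.
\end{proof}

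\section{A pattern with no Gray code}

We construct a pattern $\tau$ and, for every $D\geq1$, a $\tau$-avoiding permutation $\pi$ with no other $\tau$-avoiding permutation within distance $D$.

The outer part of $\pi$ consists of a fixed number of \emph{frames}, each a copy of $\tau$ with one piece deleted. A frame forbids its missing piece in the region it surrounds, so a single pattern imposes many prohibitions. These hold the inner part of $\pi$ in place. The inner part, in turn, encodes a list of \emph{rules} that hold the frames in place. Every point is replaced by more than $D$ points, so that changing $D$ entries cannot disable a frame or a rule.

We work in the real plane and call the $y$-coordinate \emph{height}. Most objects are defined for the right side. The definitions for the left, top and bottom sides are their images under $(x,y)\mapsto(-x,-y)$, $(y,x)$ and $(-y,-x)$. These maps preserve increasing and decreasing sequences.

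\subsection{Bricks}

Let $M=400$ and $g=5M$, and fix a prime $p>(g+2)^2$. Define $\gamma,\gamma^*\in\s_{p-1}$ by $i\mapsto hi \bmod p$, with $h=g$ and $h=g+1$ respectively. Everything in this subsection applies equally to $\gamma$ and $\gamma^*$.

The permutation $\gamma$ is simple. Indeed, if $J$ consists of between $2$ and $p-2$ consecutive residues, then $|J\setminus(J+s)|=1$ only for $s\equiv\pm1$. So $J$ and $hJ$ cannot both be of this form.

Any two of the points of $\gamma$ and the corners of $[0,p]^2$ differ by at least $g$ in some coordinate. Otherwise their difference $(x,y)$ would satisfy $y\equiv hx$ and $|y-hx|<p$, forcing $x=y=0$.

Call a permutation $I_{a_1}\ominus\cdots\ominus I_{a_m}$ \emph{colayered}. A path from left to right through a colayered subset of $\gamma$ travels at most $p$ horizontally and $3p$ vertically. So the subset has at most $1+4p/g$ points. It follows that $\gamma$ is not a union of $M$ colayered subsets.

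A \emph{$\gamma$-brick} is an inflation of $\gamma$ by nonempty increasing sequences, its \emph{runs}. Number the cells of $\gamma$ as in Lemma \ref{sums}. Call $(i,\gamma_i)$ and $(i-1,\gamma_i-1)$ the \emph{twin cells} of the $i$-th point. A \emph{bad extension} of $\gamma$ is obtained by adding a point in a cell that is neither a twin cell nor one of the four corner cells.

\begin{lemma}\label{brick}
\begin{enumerate}
\item[(i)] If $\sigma$ avoids the bad extensions of $\gamma$, then the smallest interval of $\sigma$ containing a given occurrence of $\gamma$ is a $\gamma$-brick.
\item[(ii)] Let the $\gamma$-bricks $Q$ and $Q'$ be intervals of two members of $\s_n$, and let corresponding runs have a common point. Then $|Q|=|Q'|$. If they also occupy the same positions and the same values, then $Q=Q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q$ be a maximal subset of $\sigma$ that contains the occurrence and has the shape of a $\gamma$-brick. Each point of $Q$ is in the $x$-range or $y$-range of the occurrence, so it suffices to show that $Q$ is an interval.

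Suppose $z\notin Q$ lies in one of the ranges of $Q$. We can choose one point from each run so that $z$ is not in a corner cell. Then $z$ is in a twin cell, say of the $i$-th point. Changing the choice in one run changes each coordinate of the cell by at most one. Since the points of $\gamma$ are far from each other and from the corners, $z$ is in a twin cell of the $i$-th point for every choice. So $z$ can be added to the $i$-th run, a contradiction.

(ii) The runs of $Q$ are delimited by $p$ vertical and $p$ horizontal lines. Let $\xi_0,\ldots,\xi_{p-1}$ and $\eta_0,\ldots,\eta_{p-1}$ be the displacements of these lines from $Q$ to $Q'$. Each run stays on its diagonal, so with indices modulo $p$,
$$\xi_i=\eta_{hi}\quad\mbox{and}\quad \eta_{hi-1}=\xi_{i-1}\qquad(i\neq0).$$
The arcs $\xi_i\to\eta_{hi}$ and $\eta_{hi-1}\to\xi_{i-1}$, for all $i$, form the cycle graph of \cite{BP}. Here it is a single cycle, since two steps take $\xi_i$ to $\xi_{i+h^{-1}-1}$. Deleting the two arcs with $i=0$ leaves a path from $\eta_0$ to $\eta_{p-1}$ and a path from $\xi_{p-1}$ to $\xi_0$. Hence $\xi_0=\xi_{p-1}$, and all displacements vanish if $\xi_0=\eta_0=0$.
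\end{proof}

Fix eight points with distinct coordinates near $(\pm2,0)$, $(\pm11,0)$, $(0,\pm2)$ and $(0,\pm11)$, and call them \emph{rulers}. Here and below, `near' and $\approx$ mean an error less than $0.1$. Inflate each ruler by $\gamma^*$ and add one of the four points $(\pm6,\pm6)$. This gives four \emph{square patterns}. Let $\F=\{\alpha_1,\ldots,\alpha_r\}$ consist of the square patterns and the bad extensions of $\gamma$ and $\gamma^*$.

\subsection{The pattern $\tau$}

The right \emph{head} $\delta_{\mathrm R}$ has thirteen parts, ordered as follows:
\begin{align*}
\mbox{left to right: }&\ t,\ f,\ m_2,\ m_4,\ m_1,\ m_3,\ m_5,\ m_6,\ f',\ t',\ a,\ c,\ b;\\
\mbox{bottom to top: }&\ t',\ t,\ f,\ m_1,\ a,\ m_2,\ m_3,\ b,\ m_4,\ m_5,\ c,\ m_6,\ f'.
\end{align*}
The parts $t,t'$ are decreasing intervals of length $(Mp)^2$, and $f,f'$ are decreasing intervals of length $Mp$. These four are the \emph{long parts}. The others are single points. The first ten parts from the left form the \emph{probe}, and $m_1,\ldots,m_6$ are its \emph{markers}. With $\delta_{\mathrm L},\delta_{\mathrm T},\delta_{\mathrm B}$ the heads for the other sides, put
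$$\theta=25314[\delta_{\mathrm L},\ \delta_{\mathrm T},\ \alpha_1\oplus\cdots\oplus\alpha_r,\ \delta_{\mathrm B},\ \delta_{\mathrm R}].$$
The four heads and the $\alpha_i$ are the \emph{pieces}.

We next add points that will keep different frames from combining. Draw the following lines across the diagram of $\theta$.
\begin{itemize}
\item A line just outside each side of the bounding box of each piece. For $\delta_{\mathrm R}$ the line on the right is drawn between $t'$ and $a$ instead, and similarly for the other heads.
\item One horizontal and one vertical \emph{hub}, just above and just to the right of the four lines of $\alpha_r$.
\end{itemize}
At every crossing that lies on a hub insert a \emph{bar}, a decreasing sequence of $N$ points. Bars on the same hub are interleaved. Along the vertical hub we read, from left to right, the first points of all bars, then their second points, and so on, each group being increasing. Along the horizontal hub we read the same from top to bottom. Thus for $i<j$, the $i$-th and $j$-th points of two bars on a common hub form $2413$ or $3142$.

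The result is $\tau$. The constant $N$ will be chosen in Lemma \ref{avoids}, independently of $D$.

\subsection{The permutation $\pi$}

A \emph{rule} for the right side is a triple $A<B<C$ of intervals of heights. It is \emph{violated} by three points with $x>6.5$ whose heights, read from left to right, lie in $A$, $C$, $B$. A probe \emph{for} the rule is a narrow copy of the probe whose markers have the heights of the six endpoints, up to a negligible perturbation. We write $[y]$ for $(y-\frac13,y+\frac13)$.

We build $\pi$ in five steps. Steps 2 to 4 are carried out for all four sides. All coordinates are kept distinct, and each step works on a much smaller scale than the one before.

\smallskip\noindent{\bf Step 1: frames.} Each frame is a copy of $\tau$ with one piece deleted. Fix a small $\kappa>0$.
\begin{itemize}
\item There are two frames for $\alpha_i$. In the first, the points left and right of $\alpha_i$ are placed at $x=\mp(12+i\kappa)$, and those below and above it at $y=\mp(29-i\kappa)$, with errors much smaller than $\kappa$. In the second, the numbers $12+i\kappa$ and $29-i\kappa$ are exchanged.
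\item There is one frame for each head. For $\delta_{\mathrm R}$, the points to its left have $x\approx-8$, and the bar between $t'$ and $a$ has $x\approx7$. The points below the head have $y<0$ and those above it have $y>0$. The half containing the horizontal hub has $|y|\approx31$, and the other half has $|y|\approx30$.
\end{itemize}

\smallskip\noindent{\bf Step 2: fixed points.} Add the rulers, and the points of Table \ref{sites}, with $z_1,\ldots,z_6$ increasing. Add two \emph{special} probes for the rules R3 and R4 of Table \ref{rules}. The first has $x\approx-6$, with $t,t'$ at height near $-28$, $f$ near $-27$ and $f'$ near $-15$. The second has $x\approx-5$, with $t,t'$ near $-22$, $f$ near $15$ and $f'$ near $27$.

\begin{table}[ht]
\caption{\label{sites}Approximate coordinates of the fixed points for the right side.}
$\begin{array}{|c|cccccc|cccc|}\hline
&z_1&z_2&z_3&z_4&z_5&z_6&e&u&v&w\\\hline
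x&9&9&9&9&9&9&23&24&27&27\\
y&-26&-19&-16&16&19&26&0&4&3&13\\\hline
\end{array}$
\end{table}

\smallskip\noindent{\bf Step 3: strands.} Replace every point with $x>23.5$ by a \emph{right strand}, a tiny increasing sequence of $D+1$ points. Its \emph{zone} is a slightly larger open interval around its $y$-range. Left strands also have zones of heights, while top and bottom strands have zones of $x$-coordinates. Every point of a frame becomes a strand.

\smallskip\noindent{\bf Step 4: ordinary probes and padding.} Let $\varepsilon>0$ be very small. Let $Z^*$ be the union of the zones of the left and right strands. Let $Y_j$ be the set of heights within $j\varepsilon$ of the height of a point of a right strand. Write $\langle y\rangle=(y-3\varepsilon,y+3\varepsilon)$.

For every rule of Table \ref{rules} other than R3 and R4, add an \emph{ordinary} probe at $x\approx-1$, with $t,t'$ at height near $-21$, $f$ near $-20$ and $f'$ near $20$. These probes stand side by side, family after family, each family being ordered by increasing heights of its rules. Choose the perturbations so that each of the ten parts moves upwards along each family, and so that the pairs $t\cup t'$ move upwards along the entire sequence.

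The points of a right strand divide its zone into $D+2$ gaps. Add $D+1$ \emph{padding} points at heights very close to the middle of each gap. The padding points of all right strands form one increasing sequence at $x\approx-1$, beside the probes.

\begin{table}[ht]
\caption{\label{rules}The rules for the right side.}
{\small
\begin{tabular}{|c|c|c|c|p{5.1cm}|}\hline
&$A$&$B$&$C$&one rule for each\\\hline
R1&$[-19]$&$J$&$[13]$&component $J$ of $(-11,11)\setminus Y_2$\\
R2&$[-19]$&$J$&$[19]$&component $J$ of\newline $(Z^*\cup\{y:10<|y|<18\})\setminus Y_1$\\
R3&$[-26]$&$(-25,-17)$&$[-16]$&\\
R4&$[16]$&$(17,25)$&$[26]$&\\
R5&$[-19]$&$[0]$&$Z$&zone $Z>0$ of a left or right strand\\
R6&$Z$&$[3]$&$[4]$&zone $Z<0$ of a left or right strand\\
R7&$[-19]$&$\langle y\rangle$&$\langle y'\rangle$&two successive heights $y<y'$ in a right strand\\
R8&$\langle y\rangle$&$\langle y'\rangle$&$(y'+4\varepsilon,14)$&right strand with $y$-range from $y$ to $y'$\\\hline
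\end{tabular}}
\end{table}

\smallskip\noindent{\bf Step 5: bricks.} Replace every point that is not in a strand by a tiny brick whose runs have at least $D+1$ points. The rulers become $\gamma^*$-bricks and all the others become $\gamma$-bricks. Bricks and strands keep the names of the points they replace.

\smallskip
This defines $\pi$. The rightmost brick is $e$, and the leftmost right strand is $u$. All zones lie between $2.5$ and $13.5$ in absolute value, and none meets $\pm(9.5,11.5)$. By the choice of scales we have the following, together with the symmetric statements.
\begin{enumerate}
\item[(a)] Each brick, and each long part made of bricks, is an interval of $\pi$. Each right strand occupies consecutive positions.
\item[(b)] The only points with height in a zone are those of its strand and of bricks with $x\approx\pm1$.
\item[(c)] The $x$-range of an ordinary right probe contains no other point. The other points in the $x$-range of a special right probe have $|y|<1.5$.
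\end{enumerate}

Let $\pi_0$ be $\pi$ without its frames. Its \emph{items} are the parts of its probes and its remaining bricks and strands. A \emph{chain} is a sequence of items, each southwest of the next. For each side, the ordinary probes form $60$ chains, the padding forms one, and there are $32$ further items. So $\pi_0$ is a union of at most $M$ chains, and each item made of strands is a chain by itself.

\subsection{$\pi$ avoids $\tau$}

\begin{lemma}\label{clean}
$\pi_0$ avoids $\F$, and $\pi$ violates no rule.
\end{lemma}

\begin{proof}
Consider an occurrence of $\gamma$ or $\gamma^*$ in $\pi_0$. If it met each item made of bricks at most once, it would be a union of $M$ colayered subsets. So it meets one such item twice. By (a) and simplicity it lies in that item, and then in a single brick, with one point in each run. Thus every other point is in a twin cell or a corner cell, and no bad extension occurs.

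In an occurrence of a square pattern, the eight copies of $\gamma^*$ have disjoint $x$-ranges and so lie in the eight rulers. Its extra point would then have $1.5<|x|,|y|<11.5$, but $\pi$ has no such point.

Now consider the points with $x>6.5$ and $|y|<28.5$. They belong to the right strands, to $z_1,\ldots,z_6$, to the top strand near $(13,27)$, and to bricks with $|y|<9.5$ whose heights are outside $Z^*$. Among them, for each rule in R1--R5 and R7, all points with height in $B$ are left of all points with height in $C$. For R6, only $u$ has height in $C$, and it is left of all points with height in $A$. For R8, the only points between the ends of a right strand are its own.
\end{proof}

\begin{lemma}\label{avoids}
If $N$ is large enough, then $\pi$ avoids $\tau$ for every $D$.
\end{lemma}

\begin{proof}
Suppose $\tau$ occurs in $\pi$. We first locate its bars, and then the piece missing from the frame that holds them.

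After the bars of all frames are removed from $\pi$, its decreasing subsequences have length bounded independently of $N$ and $D$. So, for all but boundedly many $i$, the $i$-th points of all bars of $\tau$ are mapped into bars of $\pi$. Each such $i$ gives a map from the bars of $\tau$ to those of $\pi$. The numbers of bars do not depend on $N$ or $D$. So for large $N$, two indices give the same map $\phi$.

A bar of $\pi$ is colayered, and so avoids $2413$ and $3142$. Hence $\phi$ takes two bars on the vertical hub to distinct bars with overlapping $x$-ranges. Such bars lie on the vertical hub of one frame. The same holds for the horizontal hub, and the hubs have a bar in common. Since $\phi$ preserves order along each hub, it takes every bar to its own copy in a single frame $\Phi$.

Suppose $\Phi$ lacks $\alpha_i$. The image of $\alpha_i$ lies in the rectangle determined by the bars of $\Phi$ on the four lines around $\alpha_i$. This rectangle contains no point of any frame: of two frames of the same orientation for $\alpha_i$ and $\alpha_j$, each lies farther out than the other in one coordinate. So $\alpha_i$ occurs in $\pi_0$, contrary to Lemma \ref{clean}.

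By symmetry we may now suppose that $\Phi$ lacks $\delta_{\mathrm R}$. The images of $a,c,b$ have $x>6.5$. The image of the probe lies between the two halves of $\Phi$ in height and has $-8.5<x<7.5$. The only frame points that might lie there form the bar at $x\approx-7$ in the frame for $\delta_{\mathrm L}$. But the horizontal hub passes between $\delta_{\mathrm L}$ and $\delta_{\mathrm R}$, so that bar has $|y|\approx31$ on the side where $\Phi$ has $|y|\approx30$. Thus the image of the probe lies in $\pi_0$.

A decreasing sequence meets each chain in at most one item, and has fewer than $p$ points in any brick or strand. The image of $t$ has at least $Mp^2$ points in one item. So this item is a part $t$ or $t'$, and the image meets two of its bricks or strands. The same holds for $t'$. Likewise the images of $f$ and $f'$ each meet two bricks or strands of some long part.

The long parts with $-8.5<x<7.5$ belong to right and left probes, and the pairs $t\cup t'$ of all these probes increase from southwest to northeast. Hence the items found for $t$ and $t'$ belong to one probe $P$. The images of the other eight parts lie in the $x$-range of $P$.

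No point of the pair $t\cup t'$ of $P$ is northeast of points from two of its bricks or strands. So the images of the other eight parts miss this pair. In a left probe everything else is below this pair, so $P$ is a right probe. In the same way, the images of $f$ and $f'$ meet the parts $f$ and $f'$ of $P$ respectively, and the images of the markers lie strictly between these two parts. By (c), they lie in the six markers of $P$.

They lie in six different markers. Indeed, the pairs $m_1m_2$, $m_3m_4$ and $m_5m_6$ are separated in height by the images of $a,b,c$, while each marker of $P$ occupies consecutive values. The pairs $m_2m_3$ and $m_4m_5$ are separated horizontally by $m_1$, which is in a lower marker. So each $m_i$ is mapped into the marker $m_i$ of $P$. The images of $a,c,b$ then violate the rule of $P$, contrary to Lemma \ref{clean}.
\end{proof}

\subsection{$\pi$ is isolated}

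Let $\pi'$ avoid $\tau$ and be within distance $D$ of $\pi$. Draw it with the same sets of $x$-coordinates and heights as $\pi$. A point of $\pi$ \emph{survives} if it belongs to $\pi'$. Every strand and every run has a surviving point, so $\pi'$ contains a copy of every frame and every probe. This has two consequences.
\begin{itemize}
\item Within the \emph{vertical slab} $|x|<11.5$, $|y|<28.5$, the permutation $\pi'$ avoids $\F$. The same holds within its transpose, the \emph{horizontal slab}.
\item No three points of $\pi'$ with $x>7.5$ violate a rule for the right side, where $A,B,C$ are now delimited by surviving points of the markers. The same holds for the other sides.
\end{itemize}

\begin{lemma}\label{persist}
For each brick $Q$ of $\pi$, choose a surviving point from each run. These points lie in a brick $Q'$ that is an interval of $\pi'$.
\end{lemma}

\begin{proof}
The brick $Q$ has $|x|<10.5$ or $|y|<10.5$. Apply Lemma \ref{brick}(i) to the vertical slab in the first case, and to the horizontal slab in the second. This gives a brick $Q'$ that is an interval within the slab. A surviving point outside $Q$ is in a corner cell of the chosen points, so it is not in $Q'$. If it lies in the slab, it is therefore outside both ranges of $Q'$. When both cases apply, the four outer rulers confine both versions of $Q'$ to the intersection of the slabs, so the versions agree.

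By symmetry, it remains to exclude a point $z$ of $\pi'$ in the $y$-range of $Q'$ and to its right. Say that a rule \emph{covers} $Q$ if $Q$ is one of its markers $m_3,m_4$ or lies between them in height.

(i) If $Q$ has $|y|>10.5$, or is a marker $m_3$ or $m_4$ of R2, then it has $|x|<10.5$ and is covered by a rule in R2--R4. The point $z$ is outside the vertical slab, and so is right of $z_1,\ldots,z_6$.

(ii) Otherwise $Q$ has $|y|<10.5$ and is covered by a rule in R1. The point $z$ is outside the horizontal slab, and so is right of $w$.

Take surviving points of $(z_2,w)$, $(z_2,z_5)$, $(z_1,z_3)$ or $(z_4,z_6)$, according as the covering rule is in R1, R2, R3 or R4. Together with $z$ they violate it. Here, if $Q$ is the marker $m_3$ or $m_4$, we represent it by the lowest or highest point of $Q'$ respectively. This is legitimate because the whole probe lies in the vertical slab, where $Q'$ is an interval.
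\end{proof}

By Lemma \ref{brick}(ii), $|Q'|=|Q|$. None of the intervals $Q'$ contains another, and a brick is not decomposable, so they are disjoint. Their surviving points show that they have the same horizontal and vertical order as the bricks of $\pi$. Call the other points of $\pi'$ \emph{loose}. There are as many loose points as there are points in the strands of $\pi$.

\begin{lemma}\label{inner}
All points of all bricks survive. The points of $\pi'$ to the right of all bricks have the same set of heights as the right strands, and similarly for the other sides.
\end{lemma}

\begin{proof}
In each gap of each zone, one of the $D+1$ padding bricks survives entirely. Choose one and call it a \emph{fence}. Each point $s$ of a left or right strand lies in height between two successive fences of its zone. Since bricks keep their sizes and order, exactly one loose point $s'$ lies between these two fences in $\pi'$. For the same reason, every other loose point is above or below all these fences. The same holds for $x$-coordinates and the top and bottom strands.

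If $s'$ has $x>9.5$, then it is right of all bricks. For a positive zone this follows from R5, applied to $s'$ and surviving points of $z_2$ and $e$. For a negative zone it follows from R6, applied to $s'$ and surviving points of $u$ and $v$. The symmetric statements hold for the other sides.

Suppose that $s'$ has $|x|\leq9.5$. Then it lies horizontally between two fences in the zone of a top or bottom strand, so $|x|>2.5$. If $|y|>9.5$, the previous paragraph puts it above or below all bricks, although it lies between two fences in height. If $|y|\leq9.5$, it forms a square pattern with the rulers. Both are impossible. So $s'$ is left of all bricks or right of all bricks.

Let $s$ belong to a right strand. The rules R2 for the left side forbid its whole zone, so $s'$ is on the right. The rules R2 for the right side then put $s'$ between the two bricks that are adjacent to $s$ in height. The same argument applies to every side.

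The loose points so obtained from the four sides are distinct, so by counting they are all the loose points. Hence the bricks and the left and right loose points have the same vertical order and sizes in $\pi'$ as their counterparts in $\pi$, with no other points among them. Since the fences have not moved, they occupy the same heights. Likewise every brick occupies the same $x$-coordinates. Lemma \ref{brick}(ii) gives $Q'=Q$.
\end{proof}

\begin{theorem}\label{nogray}
There is a pattern $\tau$ such that, for all large $n$, some member of $\s_n(\tau)$ is at distance $\Omega(n^{1/3})$ from every other member. In particular, the sets $\s_n(\tau)$ have no Gray codes of bounded distance.
\end{theorem}

\begin{proof}
We show that $\pi'=\pi$. By Lemma \ref{inner} and symmetry, we need only exclude a rearrangement of the values of the right strands among their positions. By R7, applied with a point of $z_2$, the values of each strand still appear in increasing order. By R8, no value of a higher right strand appears between its first and last values.

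Take the right strands from lowest to highest, and suppose that all those below $S$ are unmoved. Then $S$ occupies $D+1$ positions that are consecutive among those not used by the lower strands. It did so in $\pi$ as well, and one of its points survives. So $S$ is unmoved, and $\pi'=\pi$.

The number of strands does not depend on $D$. There are $O(D)$ probes and $O(D^2)$ padding bricks. With runs of length $D+1$, the permutation $\pi$ therefore has length $O(D^3)$. Lengthening one run gives every greater length.
\end{proof}

\section{Generating algorithms for all patterns}

In this section $\tau$ is arbitrary and $s_n=|\s_n(\tau)|$. We use a random access machine with words of $O(\log n)$ bits, and all constants may depend on $\tau$.

The \emph{sites} of $\sigma\in\s_i(\tau)$ are the $i+1$ places where $i+1$ can be inserted. A site is \emph{active} if the result avoids $\tau$, and the result is then a \emph{son} of $\sigma$. For $i\geq1$ there are at least two active sites. These are the first two if $\tau_k=k$, the last two if $\tau_1=k$, and the first and last otherwise. In particular $s_n\geq2^{n-1}$.

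\subsection{Constant amortized time in an array}

Let $\run(\pi)$ be the length of the longest decreasing suffix of $\pi$.

\begin{lemma}\label{moments}
If $\tau_{k-1}<\tau_k$, then $\sum_{\pi\in\s_n(\tau)}\run(\pi)^j=O(s_n)$ for each fixed $j$.
\end{lemma}

\begin{proof}
Take a member of $\s_{n+1}(\tau)$ and delete one of the points given by Lemma \ref{close}. The permutation and the point can be recovered from the result, a nearby point and two offsets. Hence $\frac{n+1}2s_{n+1}\leq4K^2ns_n$, and $s_{n+j}=O(s_n)$. It now suffices to show that
\begin{equation}\label{inject}
\sum_{\pi\in\s_n(\tau)}\binom{\run(\pi)}j\leq s_{n+j}.
\end{equation}
Choose $j$ entries in the decreasing suffix of $\pi$.

(i) If $\tau_k\neq k$, insert $j$ new largest values, one just before each chosen entry. Order them monotonically, opposite to the order of $k-1$ and $k$ in $\tau$. An occurrence of $\tau$ would use exactly one of them, as its maximum, and would decrease from there on. This is impossible, since $\tau$ ends with an ascent and $\tau_k\neq k$.

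(ii) If $\tau_k=k$ and $\tau_{k-1}\neq1$, insert new smallest values in the same places, ordered opposite to $1$ and $2$ in $\tau$. In an occurrence of $\tau$ the entries after the minimum would decrease, forcing $\tau_{k-1}=1$.

(iii) If $\tau$ ends with $1\,k$, inflate each chosen entry by $12$. An occurrence of $\tau$ would use both entries of one such bond. All later entries are smaller, so $\tau$ would end with a bond, which it does not.

In each case the result determines $\pi$ and the chosen entries; in (iii) these give the last $j$ ascents. This proves (\ref{inject}).
\end{proof}

\begin{theorem}\label{cat}
For every pattern $\tau$, the set $\s_n(\tau)$ can be generated in an array, in lexicographic order or its reverse, in total time $O(s_n)$ and polynomial space.
\end{theorem}

\begin{proof}
By complementing we may assume $\tau_{k-1}<\tau_k$. Start with $\pi=n\ldots21$. To find the next permutation, try $i=n,n-1,\ldots,1$. For each $i$, try the values $v<\pi_i$ that lie after position $i$, from largest to smallest. Accept the first candidate
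$$\pi_1\ldots\pi_{i-1}\,v\,(\mbox{the remaining values in decreasing order})$$
that avoids $\tau$. By Lemma \ref{sort}, this lists $\s_n(\tau)$ in decreasing lexicographic order.

To test candidates we keep tables $F_0,\ldots,F_n$. Let $u$ be a word of at most $k$ distinct values that are not among $\pi_1,\ldots,\pi_i$. The bit $F_i(u)$ records whether some subsequence of $\pi_1\ldots\pi_i$, followed by $u$, is an occurrence of $\tau$. Then
$$F_i(u)=F_{i-1}(u)\vee F_{i-1}(\pi_iu),$$
where the second term is omitted if $|u|=k$. The value of $F_n$ on the empty word tells whether $\pi$ contains $\tau$.

Index the letters of $u$ by their ranks among the unused values. A candidate that changes only the last $m$ places requires only the last $m$ tables to be recomputed, in time $O(m^{k+1})$. There are at most $m^2$ such candidates. So the next permutation $\pi'$ is found in time $O((\run(\pi')+1)^{k+3})$, and Lemma \ref{moments} bounds the sum of these times. Initialization and the final unsuccessful search take polynomial time, which is $O(s_n)$.
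\end{proof}

\subsection{Constant delay in a linked list}

By Theorem \ref{nogray}, the amortized bound cannot in general be made a worst-case bound for an array. It can for a doubly linked list, where a \emph{move}, the removal and reinsertion of one entry, takes constant time.

By reversing we may assume that $k-1$ precedes $k$ in $\tau$, so the first site is always active. Consider the tree of sons with root $1$, truncated at length $n$. Let $\ell(\sigma)$ be the number of leaves below $\sigma$.

\begin{lemma}\label{search}
This tree can be searched depth first in polynomial space, with $O(n^{k+1})$ work at each node and $O(\ell(\sigma))$ work in the whole subtree of each node $\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma$ have length $n-m$ and $a$ active sites. With $\sigma$ we store its active sites, each with the entry to its left, and a table $G_\sigma$. For $1\leq j\leq\min(m,k)$ and active sites $x_1,\ldots,x_j$, the bit $G_\sigma(x_1,\ldots,x_j)$ records whether new largest values in these sites can serve as the values $k-j+1,\ldots,k$ of an occurrence of $\tau$.

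Let $\sigma'$ be the son at site $x$. Each site $y$ of $\sigma'$ comes from a site $\bar y$ of $\sigma$. It can be active only if $\bar y$ is, which leaves $a+1$ candidates. For these, $G_{\sigma'}(y_1,\ldots,y_j)$ holds exactly when one of the following does:
\begin{itemize}
\item $G_\sigma(\bar y_1,\ldots,\bar y_j)$ holds;
\item $j<k$, $G_\sigma(x,\bar y_1,\ldots,\bar y_j)$ holds, and each $y_i$ is on the same side of the maximum of $\sigma'$ as $k-j+i$ is of $k-j$ in $\tau$.
\end{itemize}
A candidate $y$ is active exactly when $G_{\sigma'}(y)$ is false. Leaves need no data. So preparing all sons of $\sigma$ takes time $O(a^q)$, where $q=\min(m,k+1)$.

We may insert $q$ new largest values, in decreasing order, into any multiset of active sites. Indeed, an occurrence of $\tau$ could use at most one of them. Every inner node has at least two sons, so
$$\ell(\sigma)\geq 2^{m-q}a^q/q!.$$
The work at $\sigma$ is therefore $O(2^{-m}\ell(\sigma))$. Summing over the levels of a subtree completes the proof.
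\end{proof}

\begin{theorem}\label{loopless}
For every pattern $\tau$, the set $\s_n(\tau)$ can be generated in a linked list with constant worst-case delay, using polynomial preprocessing time and polynomial space. Successive permutations differ by at most three moves.
\end{theorem}

\begin{proof}
To a node $\sigma$ of length $i$ associate the leaf $\hat\sigma=n(n-1)\ldots(i+1)\,\sigma$. Passing to the son at the first site leaves $\hat\sigma$ unchanged. Passing to another son moves $i+1$ to just after the entry stored with the site. Returning moves it back to just after $i+2$, or to the front if $i+1=n$.

Contract the edges that correspond to first sites. This gives a tree on $\s_n(\tau)$, which the search of Lemma \ref{search} traverses depth first. List its nodes as in Lemma \ref{tour}, and record each output as the at most three moves made since the previous one. Treat termination as a last record.

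A complete search of the subtree of an inner node $\sigma$ produces at least $\ell(\sigma)-1\geq\ell(\sigma)/2$ records. Any stretch of the computation consists of complete searches of disjoint subtrees, together with work at the at most $2n$ ancestors of its first and last nodes. So for some constant $C$, a stretch that produces $t$ records takes at most $C(t+n^{k+2})$ steps.

As in \cite{Uno}, pass the records through a queue of capacity $H=n^{k+2}+1$, which is filled during preprocessing. After applying a record to the list, run the search for $C$ steps, pausing if the queue is full. Suppose that the queue is found empty before the search has ended, and that $t$ records have been removed since it was last full. In that time the search has made $Ct$ steps and produced only $t-H$ records. This contradicts the bound above.
\end{proof}

\end{document}
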